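\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{defin}[lemma]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\zero}{\mathbf 0}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title[Escape distances and slow edges]{Escape distances and slow edges in first passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In first passage percolation on $\Z^d$, $d\ge2$, an evader who knows the passage times runs from a pursuer. Andjel and Vares proved that, when the common distribution $F$ is useful and has unbounded support, the evader is caught, and a positive proportion of the edges of a geodesic have passage time above any given $M$. We bound the distance that the evader can cover, and this proportion, from both sides by one explicit functional of $F$. No moment or regularity assumption is made. For power tails the proportion is $\exp(-\Theta(M\log M))$, which closes a gap between earlier bounds. We also show that escape is possible when $F$ has a supercritical atom at its minimum, and in the plane when $F(0)=1/2$.
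\end{abstract}

\maketitle

\section{Introduction}

A pursuer $\lambda$ and an evader $\sigma$ play the following game on $\Z^d$, $d\ge2$. To cross an edge $e$, a player must wait at one of its endpoints for a time $\tau(e)$, and then jumps to the other. The times are i.i.d.\ with distribution $F$, and $\sigma$ knows all of them. A \emph{perfect strategy} is an infinite route along which $\sigma$ cannot be caught, whatever $\lambda$ does. Andjel and Vares \cite{AV} studied this game for \emph{useful} $F$ (Definition \ref{useful}). If the support is bounded, a perfect strategy exists from suitable random starting points. If it is unbounded, there is none. The reason is that every long and nearly optimal route contains an edge at which $\sigma$ must wait longer than the initial lead. They deduced that a positive proportion of the edges of a geodesic have passage time larger than any given $M$.

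We ask how far $\sigma$ can get when the players start at distance $n$, and how small this proportion is. Both answers come from the cost of surrounding an edge with obstacles so that no detour avoids it. For example, if $P(\tau>t)$ decays like a power of $t$, however small the exponent, then $\sigma$ can cover a distance $\exp(\Theta(n\log n))$, and the proportion is $\exp(-\Theta(M\log M))$. Theorems \ref{game} and \ref{geo} treat every useful $F$. Theorem \ref{nonuseful} shows that the impossibility of escape really depends on usefulness. It does not cover all the distributions with an exactly critical atom; the remaining cases are listed at the end.

Jacquet \cite{J} extended the result of \cite{AV} on geodesics to arbitrary local patterns, with an unspecified proportion. The closest quantitative work is that of Damron, Hanson, Janjigian, Lam and Shen \cite{DHJLS}, and that of Nakajima \cite{N}. In \cite{DHJLS} the expected proportion is placed between $e^{-CM\log M}$ and $e^{-cM}$ for power tails, and between $e^{-CM^{1+\beta}}$ and $e^{-c\max(M,M^\beta)}$ for tails $e^{-t^\beta}$. In \cite{N} the order of the largest passage time on a geodesic is found for the latter tails, and for power tails with finite variance. The explicit rates in Corollary \ref{explicit} are the inverses of the functions found there. The use of concentric shells in Proposition \ref{upper} also comes from \cite{N}; see \cite{CN} for related capacities.

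Section \ref{sec2} contains the definitions, the statements and the short proof of Theorem \ref{nonuseful}. In Section \ref{sec3} we prove two propositions, one for each direction of the estimates, and derive the other results from them.

\section{Preliminaries and results}\label{sec2}

\noindent{\bf Notation and definitions.}
We write $\|\cdot\|$ for the $\ell_1$ norm and $\dist$ for the corresponding distance. Let $\Lambda_z(m)=\{y:\|y-z\|_\infty\le m\}$, let $\partial\Lambda_z(m)=\{y:\|y-z\|_\infty=m\}$, and omit $z$ when it is the origin $\zero$. Paths are self-avoiding, and $|\pi|$ is the number of edges of $\pi$. The times $\tau(e)\in[0,\infty)$ are independent copies of a variable $\tau$ with distribution $F$. We denote by $t(\pi)$ their sum along $\pi$, and by $t_\pi(u,v)$ their sum along the stretch of $\pi$ between $u$ and $v$. The infimum of $t(\pi)$ over paths from $u$ to $v$ is $t(u,v)$, and a path attaining it is a geodesic. The infimum over paths inside a set $D$ is $t_D(u,v)$. Constants $c,C$ are positive, depend only on $d$ and $F$, and may change from line to line.

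\begin{defin}[\cite{BK}]\label{useful}
Let $r$ be the minimum of the support of $F$, and let $p_c$ and $\vec p_c$ be the thresholds of ordinary and oriented bond percolation on $\Z^d$. We call $F$ \emph{useful} if $r=0$ and $F(0)<p_c$, or if $r>0$ and $F(r)<\vec p_c$.
\end{defin}

The players start at $x_\lambda\ne x_\sigma$. A path $\pi=(y_0=x_\sigma,\dots,y_k)$ is \emph{safe} if
\[
t_\pi(y_0,y_{i+1})<t(x_\lambda,y_i)\qquad\text{for }0\le i<k .
\]
The \emph{escape distance} $R$ is the supremum of $\|y_k-x_\sigma\|$ over safe paths. A perfect strategy is an infinite safe path. By K\"onig's lemma, one exists if and only if $R=\infty$.

Put $\varphi(t)=1-\log P(\tau\ge t)$. For an integer $\rho\ge1$ and $M,K>0$, define
\begin{align}
J(\rho,M)&=\inf\Big\{\sum_{j=1}^k j^{d-2}\varphi(t_j):\ k\le\rho,\ t_1\ge\dots\ge t_k\ge0,\ \sum_{j=1}^kt_j\ge M\Big\},\nonumber\\
I(M)&=\sum_{1\le\rho\le M}J(\rho,M),\label{rates}\\
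\Phi_K(M)&=\inf_{s>M}\big\{I(Ks)-\log P(M<\tau\le s)\big\}.\nonumber
\end{align}
One may think of $J(\rho,M)$ as the cost of enclosing a point of $\partial\Lambda(\rho)$, within that shell, by layers whose times add up to $M$. Then $I$ is the cost of blocking all the shells, and $\Phi_K$ also accounts for gaps in the support of $F$.

Clearly $J\ge1$, so $I(M)\ge\lfloor M\rfloor$. The function $J$ is nonincreasing in $\rho$, and $J$, $I$, $\Phi_K$ are nondecreasing in $M$. Also $\Phi_K$ is nondecreasing in $K$. All three are finite when the support of $F$ is unbounded.

\begin{thm}\label{game}
Let $F$ be useful and put $n=\|x_\lambda-x_\sigma\|$.

\noindent(i) If $F$ has unbounded support, there are $c,C$ such that
\[
P\big(c\,\Phi_c(cn)\le\log R\le C\,\Phi_C(Cn)\big)\to1\qquad\text{as }n\to\infty .
\]
(ii) If $F$ has bounded support, then $P(R=\infty)\to1$ as $n\to\infty$.
\end{thm}

\begin{thm}\label{geo}
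Let $F$ be useful with unbounded support. There are $c,C$ with the following property. For each large $M$ there is $\epsilon>0$ such that, for all large $n$, with probability at least $1-e^{-\epsilon n}$ every geodesic $\pi$ starting at $\zero$ with $|\pi|\ge n$ satisfies
\begin{equation}\label{eqgeo}
e^{-C\Phi_C(M)}\le\frac1{|\pi|}\sum_{e\in\pi}\mathbf 1_{\{\tau(e)>M\}}\le e^{-c\Phi_c(M)} .
\end{equation}
\end{thm}

\begin{coro}\label{explicit}
Let $F$ be useful with unbounded support.

\noindent(a) If $\varphi(2t)\le C\varphi(t)$ for all $t$, then for large $M$ both exponents in \eqref{eqgeo} are of order $\Phi_1(M)$.

\noindent(b) Suppose that $P(\tau>AM)\le\frac12P(\tau>M)$ for some $A>1$ and all large $M$. Then $I(cn)\le\log R\le I(Cn)$ with probability tending to one, and the bounds in \eqref{eqgeo} can be replaced by $e^{-I(CM)}$ and $e^{-I(cM)}$.

\noindent(c) If $P(\tau>t)\asymp t^{-\alpha}$ as $t\to\infty$, with $\alpha>0$, then (b) applies and $I(M)\asymp M\log M$. If $\varphi(t)\asymp t^\beta$ with $\beta>0$, then (b) applies and
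\[
I(M)\asymp\begin{cases}
M^{1+\beta},&\beta<d-1,\\
M^d(\log M)^{2-d},&\beta=d-1,\\
M^d,&d-1<\beta<d,\\
M^d\log M,&\beta=d,\\
M^\beta,&\beta>d.
\end{cases}
\]
\end{coro}

So for power tails the lower bound of \cite{DHJLS} has the right order, while for $d-1<\beta\le d$ neither of the bounds quoted in the introduction does. Our last theorem concerns distributions that are not useful.

\begin{thm}\label{nonuseful}
Let $F$ have unbounded support. Assume that $F(0)>p_c$, or that $r>0$ and $F(r)>\vec p_c$, or that $d=2$ and $F(0)=1/2$. Then $P(R=\infty)>0$ for all $x_\lambda\ne x_\sigma$.
\end{thm}

\noindent{\bf Proof.}
We claim that a.s.\ there is a semi-infinite geodesic whose passage times are bounded. In the first two cases, take an infinite path of edges with time $r$, oriented if $r>0$.

Let $d=2$ and $F(0)=1/2$. By the Russo--Seymour--Welsh theorem \cite{G}, the rectangle $[-2k,2k]\times[k,2k]$ has a left-right crossing of time zero with probability at least $c$, for all $k\ge1$. Let $\nu$ be the least number of edges with positive time on a left-right crossing. Let $U_i$ be the set of vertices reached from the left side, within the rectangle, using at most $i$ such edges. If $\nu\ge j$, the edge boundaries of $U_0,\dots,U_{j-1}$ are disjoint, consist of edges with positive time, and each separates the two sides. The BK inequality \cite{G} gives $P(\nu\ge j)\le(1-c)^j$, as in \cite{CCD}. Conditionally on which edges have time zero, the positive times are i.i.d. So the crossing time is tight, uniformly in $k$.

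Combining four such rectangles, we find $K$ such that for each $z$ and $k$ the following holds with probability at least $63/64$: the annulus $\Lambda_z(2k)\setminus\Lambda_z(k-1)$ contains a connected set of edges, of total time at most $K$, which meets every path from $\Lambda_z(k)$ to the outside of $\Lambda_z(2k)$. Let $\gamma$ be a semi-infinite geodesic from $\zero$, obtained as a limit of optimal paths from $\zero$ to $\partial\Lambda(n)$. If $\gamma$ uses an edge at $z$ with time larger than $K$, this event fails for every $k$ with $2k<\|z\|_\infty$. Taking $k=4^j$ and using independence, we bound the probability by $C\|z\|^{-3}$. The claim follows from the Borel--Cantelli lemma.

Now join $x_\sigma$ to a tail of the geodesic by a path, both avoiding $x_\lambda$. Write $t'$ for the passage time in $\Z^d\setminus\{x_\lambda\}$. We see that for some $K$, with positive probability there is an infinite path $\pi=(y_0=x_\sigma,y_1,\dots)$ avoiding $x_\lambda$ such that $t_\pi(y_0,y_{i+1})\le K+t'(x',y_i)$ for all $i$ and all neighbors $x'$ of $x_\lambda$. This event is independent of the edges at $x_\lambda$. If all of those have time larger than $K$, then $\pi$ is safe.\qed

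\section{Basic propositions. Proofs.}\label{sec3}

Given a constant $K_0$ and an integer $m\ge1$, we call a vertex $z$ \emph{$m$-split} if $D=\Lambda_z(2m)$ contains two paths, each joining $\Lambda_z(1)$ to $\partial\Lambda_z(2m)$, whose $t_D$-distance is at least $K_0m$.

\begin{prop}\label{upper}
Let $F$ have unbounded support. There are $K_0\ge1$ and $C$ such that $P(z\text{ is $m$-split})\le Ce^{-I(m)/4}$ for all $z$ and $m\ge1$.
\end{prop}

Let $G(n,M)$ be the event that $\Lambda(n)$ contains a path $\pi$ from $\zero$ to some $x\in\partial\Lambda(n)$ such that $\tau(e)\le M$ for all $e\in\pi$ and $t(\pi)\le t_{\Lambda(n)}(\zero,x)+M$.

\begin{prop}\label{lower}
Let $F$ be useful with unbounded support. There is $C_1$ such that $P(G(n,M))\le e^{-\sqrt n}$ for all large $M$ and all $n\ge\exp(C_1\Phi_{C_1}(M))$.
\end{prop}

We need two standard tools. By \cite[Lemma 5.5]{BK}, if $F$ is useful there is $\delta>0$ such that
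\begin{equation}\label{bk}
P\big(t(u,v)\le(r+\delta)\|u-v\|\big)\le e^{-c\|u-v\|}\qquad\text{for all }u,v.
\end{equation}
No moment is needed here, since the lemma can be applied to $\min(\tau,r+1)$. The second tool is a Peierls estimate for the \emph{$L$-cubes} $S_l=Ll+[0,L)^d$, $l\in\Z^d$.

\begin{lemma}\label{peierls}
Color the cubes black or white, so that cubes whose indices are at mutual $\ell_\infty$-distance larger than $k$ have independent colors. There is $\eta=\eta(d,k)>0$ such that, if each cube is white with probability at most $\eta$, the following holds for all $u\ge1$. With probability at least $1-e^{-u}$, every finite connected set of at least $u$ cubes containing $S_\zero$ has a majority of black cubes.
\end{lemma}

\noindent{\bf Proof.} There are at most $C^j$ such sets of $j$ cubes. Each has at least $j/2$ white cubes with probability at most $2^j\eta^{j/(2(2k+1)^d)}$. Sum over $j\ge u$.\qed

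\head{Slow clusters.}
Call two edges adjacent if they have endpoints at $\ell_\infty$-distance at most one. There is $\kappa=\kappa(d)$ such that at most $\kappa^k$ connected sets of $k$ edges contain a given edge. Since $P(\varphi(\tau)\ge1+u)\le e^{-u}$, we can fix $M_0\ge1$ with $F(M_0)>p_c$ and
$\kappa\,E[e^{\varphi(\tau)/2};\tau>M_0]\le e^{-2}$.
An edge is \emph{slow} if $\tau(e)>M_0$, and a set of edges is slow if all its members are. A \emph{cluster} is a maximal connected slow set. Put $\varphi(A)=\sum_{e\in A}\varphi(\tau(e))$. With $A$ ranging over connected sets of edges, we have
\begin{equation}\label{animals}
\sum_{A\ni e,\ |A|=k}E\big[e^{\varphi(A)/2};A\text{ slow}\big]\le e^{-2k}.
\end{equation}
In particular all clusters are finite a.s. If $g(A)\ge0$ depends only on $A$ and the times in $A$, then
\begin{equation}\label{expansion}
E\exp\Big(\sum_{H\text{ cluster}}g(H)\Big)\le\exp\Big(\sum_AE\big[e^{g(A)}-1;A\text{ slow}\big]\Big).
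\end{equation}
To see this, expand $\prod_H(1+(e^{g(H)}-1))$, bound the result by a sum over families of disjoint connected slow sets, and use independence.

For a function $V$ and an edge $e=\langle u,v\rangle$, let $|\nabla V|(e)=|V(u)-V(v)|$. Put $B=2\cdot3^dM_0$. The next lemma takes the place of moment assumptions.

\begin{lemma}\label{smooth}
Let $\gamma_1,\gamma_2$ be paths in a box $D$. Let $V:D\to[0,h]$ equal $0$ on $\gamma_1$ and $h$ on $\gamma_2$, with $|\nabla V|\le M_0$ on edges that are not slow. Let $\mathcal H$ be a family of clusters lying in the interior of $D$, such that both paths have $\ell_\infty$-diameter at least $2|H|$ for all $H\in\mathcal H$. Then there is $W:D\to[0,h]$, equal to $0$ on $\gamma_1$ and $h$ on $\gamma_2$, such that $|\nabla W|\le|\nabla V|$ everywhere and $|\nabla W|\le B|H|$ on each $H\in\mathcal H$.
\end{lemma}

\noindent{\bf Proof.}
Take $H\in\mathcal H$. Its \emph{hull} is the set of vertices from which every infinite path meets a vertex of $H$. Let $\partial H$ be the set of vertices outside the hull at $\ell_\infty$-distance one from a vertex of $H$. Every path leaving the hull meets $\partial H$, and $\partial H$ is connected in $\Z^d$ by \cite[Lemma 2.23]{K}. It has at most $2\cdot3^d|H|$ vertices, and no slow edge touches it. So the extreme values $v_-\le v_+$ of $V$ on $\partial H$ differ by at most $B|H|$.

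On the hull, replace each value of $V$ by the nearest point of $[v_-,v_+]$. This increases no gradient, and gives the required bound on $H$. The hull has $\ell_\infty$-diameter less than $2|H|$. So if $\gamma_1$ meets it, then $\gamma_1$ meets $\partial H$ and $v_-=0$. The values on $\gamma_1$ are therefore preserved, and so are those on $\gamma_2$. Repeat this for each cluster of $\mathcal H$ in turn.\qed

\begin{lemma}\label{connect}
Let $K_*=6dM_0+7dB+1$. With probability tending to one as $L\to\infty$, any two paths in $\Lambda(10dL)$ from $\Lambda(3L)$ to $\partial\Lambda(10dL)$ are joined, inside $\Lambda(10dL)$, by a path without slow edges and with time less than $K_*L$.
\end{lemma}

\noindent{\bf Proof.}
By \eqref{animals}, with probability tending to one all clusters meeting $\Lambda(3L)$ have at most $\sqrt L$ edges. For $u,v\in\Lambda(3L)$ fix a path $\gamma_{uv}\subset\Lambda(3L)$ between them with at most $6dL$ edges. Apply \eqref{expansion} to
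\[
g(A)=L^{-1/2}\,|A\cap\gamma_{uv}|\,|A|\,\mathbf 1_{\{|A|\le\sqrt L\}} .
\]
As $e^{g(A)}-1\le g(A)e^{|A|}$, \eqref{animals} bounds the right side by $e^{6d\sqrt L}$. By Markov's inequality and a union bound, with probability tending to one $\sum_H|H\cap\gamma_{uv}||H|\le7dL$ for all $u,v$.

On these events, suppose that two paths $\gamma_1,\gamma_2$ violate the conclusion. Let $V$ be the passage time from $\gamma_1$ using only edges of $\Lambda(10dL)$ that are not slow, truncated at $h=K_*L$. Apply Lemma \ref{smooth} to the clusters meeting $\Lambda(3L)$. Summing $|\nabla W|$ along $\gamma_{uv}$, with $u\in\gamma_1$ and $v\in\gamma_2$, gives $K_*L\le6dM_0L+7dBL$, a contradiction.\qed

\head{Shells.}
Let $\Gamma$ be one of the $2d$ faces of $\partial\Lambda(\rho)$, let $u\in\Gamma$, and put $\theta_e=(1+\dist(e,u))^{2-d}$ for edges $e$ of $\Gamma$. There is $C_d$ such that $\sum_e\theta_e\le C_d\rho$ and, for every function $W$,
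\begin{equation}\label{poincare}
\Big|W(u)-\frac1{|\Gamma|}\sum_{v\in\Gamma}W(v)\Big|\le C_d\sum_{e\subset\Gamma}\theta_e|\nabla W|(e).
\end{equation}
Indeed, join $u$ to each $v$ by a path in $\Gamma$ that stays within bounded distance of the segment $[u,v]$. An edge $e$ is then used for at most $C|\Gamma|\theta_e$ choices of $v$.

\begin{lemma}\label{rearrange}
There is $K_1=K_1(d)\ge1$ such that $\varphi(A)\ge J(\rho,m)$ for every set $A$ of edges of $\Gamma$ with $\sum_{e\in A}\theta_e\tau(e)\ge K_1m$.
\end{lemma}

\noindent{\bf Proof.}
List the times in $A$ in nonincreasing order, and let $t_j$ be the one of rank $j^{d-1}$. This defines $t_1\ge\dots\ge t_k$ with $k\le C\rho$. There are at most $Cj^{d-2}$ ranks in $[j^{d-1},(j+1)^{d-1})$, and the $\theta_e$ of those ranks, also listed in nonincreasing order, are at most $Cj^{2-d}$. By the rearrangement inequality,
\[
\sum_{e\in A}\theta_e\tau(e)\le C\sum_{j\le k}t_j\le K_1\sum_{j\le\min(k,\rho)}t_j
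\]
for a suitable $K_1$. Hence the last sum is at least $m$. The ranks in $((j-1)^{d-1},j^{d-1}]$ contribute at least $j^{d-2}\varphi(t_j)$ to $\varphi(A)$, and the lemma follows.\qed

\head{Proof of Proposition \ref{upper}.}
We may take $z=\zero$ and $m$ large. Set
\[
K_2=5K_1+BC_d,\qquad K_0=6C_d(C_dM_0+K_1+K_2),
\]
and write $J_\rho=J(\rho,m)$. A cluster is \emph{small} if it has at most $\sqrt m$ edges, and \emph{large} otherwise. For $e$ in a small cluster $H$, let $\psi_e=\min(\tau(e),B|H|)$.

Suppose that $\gamma_1,\gamma_2$ show that $\zero$ is $m$-split. Apply Lemma \ref{smooth} to $V=\min(t_{\Lambda(2m)}(\gamma_1,\cdot),K_0m)$ and to the small clusters meeting $\Lambda(m)$. For $1\le\rho\le m$ both paths meet $\partial\Lambda(\rho)$, so $W$ takes the values $0$ and $K_0m$ there. Any two points of $\partial\Lambda(\rho)$ are linked by a chain of at most three faces. So there are a face $\Gamma_\rho$ and $u_\rho\in\Gamma_\rho$ for which the left side of \eqref{poincare} is at least $K_0m/6$. The edges that are not slow contribute at most $C_dM_0m$ to $\sum_e\theta_e|\nabla W|(e)$. Therefore one of the following holds, the sums being over edges of $\Gamma_\rho$:
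\begin{equation}\label{alternative}
\sum_{e\text{ in large clusters}}\theta_e\tau(e)\ge K_1m,\qquad\qquad
\sum_{e\text{ in small clusters}}\theta_e\psi_e\ge K_2m .
\end{equation}
Let $S$ be the set of $\rho$ for which the second inequality holds.

Suppose first that $\sum_{\rho\notin S}J_\rho\ge I(m)/2$. The shells are disjoint, so by Lemma \ref{rearrange} the large clusters meeting $\Lambda(m)$ satisfy $\sum_H\varphi(H)\ge I(m)/2$. Apply \eqref{expansion} with $g(A)=\varphi(A)/2$ if $|A|>\sqrt m$ and $A$ meets $\Lambda(m)$, and $g(A)=0$ otherwise. By \eqref{animals} the right side is at most $\exp(Cm^de^{-2\sqrt m})\le2$. So this case has probability at most $2e^{-I(m)/4}$.

Otherwise $\sum_{\rho\in S}J_\rho\ge I(m)/2$. Fix such a set $S$ and the pairs $(\Gamma_\rho,u_\rho)$, $\rho\in S$. Put
\[
J'_\rho=\max(J_\rho,\sqrt m/B),\qquad\xi_\rho=\frac{J'_\rho}{4K_1m}.
\]
Let $w_e=\xi_\rho\theta_e$ for $e\subset\Gamma_\rho$ with $\rho\in S$, and $w_e=0$ for all other edges. Let $Z_\rho$ be the set of edges of $\Gamma_\rho$ that lie in small clusters and satisfy $w_e\psi_e>\varphi(\tau(e))/2$. We claim that
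\begin{equation}\label{Z}
\sum_{e\in Z_\rho}\theta_e\psi_e<K_1m .
\end{equation}
Each term is at most $B\sqrt m\le m$. So if \eqref{Z} failed, some $A\subset Z_\rho$ would have $K_1m\le\sum_{A}\theta_e\psi_e\le2K_1m$, and hence $\varphi(A)<4K_1m\xi_\rho=J'_\rho$. But $\varphi(A)\ge J_\rho$ by Lemma \ref{rearrange}, and $\varphi(A)\ge|A|\ge\sqrt m/B$. This proves \eqref{Z}.

Now take $g(A)=\sum_{e\in A}\min\big(B|A|w_e,\varphi(\tau(e))/2\big)$. If the second inequality in \eqref{alternative} holds for all $\rho\in S$, then \eqref{Z} gives
\[
\sum_Hg(H)\ge(K_2-K_1)m\sum_{\rho\in S}\xi_\rho .
\]
On the other hand $e^{g(A)}-1\le B|A|e^{\varphi(A)/2}\sum_{e\in A}w_e$. So \eqref{animals} and \eqref{expansion} yield
\[
E\,e^{\sum_Hg(H)}\le\exp\Big(B\sum_ew_e\Big)\le\exp\Big(BC_dm\sum_{\rho\in S}\xi_\rho\Big).
\]
By the choice of $K_2$, the event has probability at most $\exp(-\sum_{\rho\in S}J'_\rho)$. There are at most $Cm^{d-1}$ pairs $(\Gamma_\rho,u_\rho)$ for each $\rho$. Summing over these and over $S$, we bound the probability of the second case by
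\[
e^{-I(m)/4}\Big(1+Cm^{d-1}e^{-\sqrt m/(2B)}\Big)^m\le2e^{-I(m)/4}.\qquad\qed
\]

\medskip
We turn to Proposition \ref{lower}. As in \cite{AV}, we create shortcuts for the best path that avoids times larger than $M$, using the black cubes of \cite{BK}. The shortcuts must be insulated, so that this path remains the best one. We do this at a cost of order $I$.

\head{Black cubes.}
Let $M\ge M_0$, and let $s>M$ satisfy $P(M<\tau\le s)>0$. Let $a$ be the power of two in $[s,2s)$. Fix $\varepsilon>0$ and an integer $Q$ such that
\begin{equation}\label{choice}
(r+\delta)(6\varepsilon+4/Q)\le\delta/4,\qquad\delta Q>12 .
\end{equation}
Put $L=Na$ and $h=K_*L$, where the integer $N>Q$ is a constant chosen in Lemma \ref{lane}. Let $T_l=\Lambda_{Ll}(3L)$ and $T_l^+=\Lambda_{Ll}(10dL)$. The cube $S_l$ is \emph{black} if:
\begin{itemize}
\item[(B1)] every path in $T^+_l$ whose endpoints $u,v$ satisfy $\|u-v\|\ge a$ has time at least $(r+\delta)\|u-v\|$;
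\item[(B2)] any two paths in $T_l^+$ from $T_l$ to $\partial T_l^+$ are joined, inside $T_l^+$, by a path without slow edges and with time less than $h$.
\end{itemize}
The color depends only on the times in $T_l^+$. By \eqref{bk} and Lemma \ref{connect}, Lemma \ref{peierls} applies once $M$ is large.

Fix $x\in\partial\Lambda(n)$. A path is \emph{light} if it lies in $\Lambda(n)$ and all its edges have time at most $M$. If there is a light path from $\zero$ to $x$, let $\Pi$ be the fastest one, with ties broken by a fixed ordering. An index $l$ is \emph{interior} if $T_l^+\subset\Lambda(n-1)\setminus\{\zero\}$.

\head{Shortcuts.}
A \emph{shortcut} for a path $\pi$ is a path $\tilde\pi$ joining two vertices $u,v$ of $\pi$ with $t(\tilde\pi)+s<t_\pi(u,v)$.

\begin{lemma}\label{lane}
For a suitable constant $N$ the following holds. Suppose that $\Pi=\pi$ visits a black cube $S_l$ with $l$ interior. Then there is a path $\tilde\pi=(y_0,\dots,y_m)$ with $y_0,y_m\in\pi$ and $Qa\le m\le(d+2)L$, whose $a$-neighborhood lies in $T_l$, such that
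\begin{gather}
\dist(y_j,\pi)\ge\min(j,m-j,a)\quad\text{for all }j,\label{away}\\
(r+\delta)\|y_0-y_m\|>(r+\delta/2)m+3s .\label{gain}
\end{gather}
Any such path satisfies $t_\pi(y_0,y_m)\ge(r+\delta)\|y_0-y_m\|$.
\end{lemma}

\noindent{\bf Proof.}
Apply (B2) to the parts of $\pi$ before its first visit and after its last visit to $T_l$. Since $\pi$ is the fastest light path, the time it spends between these two visits is less than $h=K_*Na$.

Take $z\in\pi\cap S_l$, and let $w$ be the next vertex of $\pi$ with $\|w-z\|_\infty=L$. By symmetry we may assume that the first coordinate of $w-z$ is $L$. Consider the points $z+i\mathbf e_1+j\mathbf e_2$, where $i\in[L/3,2L/3]$ and $j\in[0,\varepsilon L]$ are multiples of $3Qa$. For large $N$ there are at least $cN^2$ of them, with $c$ independent of $N$. The balls of radius $(Q+1)a$ around them are disjoint and lie in $T_l$. If $\pi$ comes within distance $Qa$ of a center, (B1) forces it to spend time at least $\delta a$ in that ball. We fix $N$ so large that $cN^2\delta>K_*N$. Then one of the centers, say $y=z+i\mathbf e_1+j\mathbf e_2$, has $\dist(y,\pi)>Qa$.

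Go from $z$ by $j$ steps in direction $\mathbf e_2$, then by $L$ steps in direction $\mathbf e_1$, passing through $y$, and then by a shortest path to $w$. This path lies in $\Lambda_{Ll}(2L)$ and has length at most $(d+1)L$. The length of any of its stretches exceeds the distance between the ends of that stretch by at most $2\varepsilon L$.

Take the maximal stretch containing $y$ that stays at distance at least $a$ from $\pi$. Its ends $z',w'$ are at distance exactly $a$ from $\pi$, and its length $m'$ is at least $Qa$. Either it is straight or $m'\ge L/3$. In both cases $\|z'-w'\|\ge(1-6\varepsilon)m'>2a$. Extend it at both ends by shortest paths to $\pi$. The result $\tilde\pi$ is self-avoiding, has length $m=m'+2a$, and satisfies \eqref{away}. Moreover $\|y_0-y_m\|\ge(1-6\varepsilon-4/Q)m$, so \eqref{gain} follows from \eqref{choice} and $m\ge Qs$.

For the last assertion, note that \eqref{gain} gives $\|y_0-y_m\|\ge m/2\ge a$. If the stretch of $\pi$ between $y_0$ and $y_m$ stays in $T_l^+$, apply (B1) to it. Otherwise apply (B1) to a piece of it joining $T_l$ to $\partial T^+_l$. The ends of that piece are at distance at least $6dL\ge\|y_0-y_m\|$.\qed

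\medskip
The conditions imposed on $\tilde\pi$ do not involve the passage times. So we can, and do, choose $\tilde\pi$ as a function of $\pi$ and $l$ alone.

\head{Barriers.}
Split the vertices $y_1,\dots,y_{m-1}$ into sets $Y_k$, $k=1,2,4,\dots,a$, by putting
\[
Y_k=\{y_j:k\le\min(j,m-j)<2k\}\quad(k<a),\qquad Y_a=\{y_j:\min(j,m-j)\ge a\}.
\]
Each $Y_k$ consists of one or two paths with at least $k$ vertices, $|Y_k|\le Ck$, and $\dist(Y_k,\pi)\ge k$.

For each $k$ choose a sequence $t^k_1\ge t^k_2\ge\cdots$ that is admissible in the definition of $J(k,h)$ and has cost at most $2J(k,h)$. For each term $t^k_j$, give the \emph{threshold} $t^k_j$ to every edge not in $\tilde\pi$ that joins a vertex at distance $j-1$ from $Y_k$ to a vertex at distance $j$. An edge that receives several thresholds keeps the largest, which we call $b_e$. These \emph{barrier edges} lie in $T_l$, and none belongs to $\pi$.

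For $j\le k$, the set $Y_k$ is covered by $C|Y_k|/j$ balls of radius $j$. So at most $C|Y_k|j^{d-1}$ edges lie within distance $j$ of $Y_k$. Since $\varphi(t^k_j)$ is nonincreasing in $j$, summation by parts gives
\begin{equation}\label{cost}
\sum_e\varphi(b_e)\le C\sum_k|Y_k|\sum_jj^{d-2}\varphi(t_j^k)\le C\sum_kkJ(k,h)\le C\sum_{\rho\le a}J(\rho,h)\le CI(h).
\end{equation}

We now \emph{modify} the configuration at $l$, using independent conditioned copies of $\tau$:
\begin{itemize}
\item the first and last edges of $\tilde\pi$ receive times conditioned to lie in $(M,s]$;
\item its other edges receive times conditioned to lie in $[r,r+\delta/2)$;
\item a barrier edge $e$ receives the maximum of $\tau(e)$ and a time conditioned to be at least $b_e$.
\end{itemize}
The new time of a barrier edge has density at most $1+1/P(\tau\ge b_e)\le e^{\varphi(b_e)}$ with respect to $F$. Use \eqref{cost} and the bounds $m,h\le Cs$. We find a constant $C_2\ge2$ such that, if the original configuration has law $P$, the modified one has density at most $1/p$ with respect to $P$, where
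\begin{equation}\label{p}
p=\exp\big(-C_2\,[\,I(C_2s)-\log P(M<\tau\le s)\,]\big).
\end{equation}

\begin{lemma}\label{stable}
Under the assumptions of Lemma \ref{lane}, after the modification we still have $\Pi=\pi$, the times on $\pi$ are unchanged, and $\tilde\pi$ is a shortcut for $\pi$.
\end{lemma}

\noindent{\bf Proof.}
No edge of $\pi$ is modified. The new time of $\tilde\pi$ is at most $2s+(r+\delta/2)m$, so $\tilde\pi$ is a shortcut by Lemma \ref{lane}. Let $\gamma$ be a path from $\zero$ to $x$ that is light in the new configuration. If it avoids $y_1,\dots,y_{m-1}$, none of its times has decreased. So it was light before, and at least as fast.

Otherwise let $y\in Y_k$ be the last of these vertices that $\gamma$ visits. The end edges of $\tilde\pi$ now have times larger than $M$, so after $y$ the path $\gamma$ uses no edge of $\tilde\pi$. It must reach distance $k$ from $Y_k$. It therefore spends time at least $\sum_jt_j^k\ge h$ inside $T_l$. The parts of $\gamma$ before its first visit and after its last visit to $T_l$ are not modified. By (B2), in the old configuration they could be joined by a light path of time less than $h$. Hence the new time of $\gamma$ is strictly larger than $t(\pi)$.

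So the fastest light paths in the new configuration form a subset of the old ones, and this subset contains $\pi$.\qed

\head{Proof of Proposition \ref{lower}.}
Let $\mathcal I$ be the set of interior indices in one residue class modulo $21d$. The boxes $T_l^+$, $l\in\mathcal I$, are disjoint. We compare events by a count in the spirit of Kesten's pattern theorem \cite{K63}. For a path $\pi$ and $S\subset\mathcal I$, define:
\begin{itemize}
\item $\mathcal E(\pi,S)$: $\Pi=\pi$, the cubes $S_l$ with $l\in S$ are black and visited by $\pi$, and no $T_l^+$ with $l\in\mathcal I$ contains a shortcut for $\pi$;
\item $\mathcal E'(\pi,S)$: $\Pi=\pi$, and $S$ is exactly the set of $l\in\mathcal I$ for which $T_l^+$ contains a shortcut for $\pi$.
\end{itemize}
Start from $\mathcal E(\pi,S)$ and modify the configuration at each $l\in S$ in turn. Each step leaves the other boxes and the times on $\pi$ unchanged. So by Lemma \ref{stable} we end in $\mathcal E'(\pi,S)$, and therefore
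\[
p^{|S|}P(\mathcal E(\pi,S))\le P(\mathcal E'(\pi,S)).
\]
The events on the right are disjoint. Let $X$ be the number of black cubes with index in $\mathcal I$ that $\Pi$ visits. Summing over $\pi$ and $S$, we obtain
\begin{equation}\label{count}
E\big[(1+p)^X;\ \Pi\text{ exists and has no shortcut in }\Lambda(n)\big]\le1 .
\end{equation}

Let $n\ge CL$ with $C$ large. Before leaving $\Lambda(\lfloor n/2\rfloor)$, the path $\Pi$ visits a connected set of at least $n/(4L)$ cubes. All but a bounded number of them have interior indices. By Lemma \ref{peierls}, outside an event of probability $e^{-n/(4L)}$ we have $X\ge cn/L$ for one of the $(21d)^d$ residue classes. If $G(n,M)$ occurs with endpoint $x$, then $\Pi$ exists and has no shortcut in $\Lambda(n)$, because $s>M$. Using \eqref{count} and summing over $x$, we get
\[
P(G(n,M))\le Cn^{d-1}e^{-cpn/s}\qquad\text{for }n\ge Cs .
\]
Write $\Phi=\Phi_{C_2}(M)$, and choose $s$ so that the bracket in \eqref{p} is at most $2\Phi$. Then $s\le I(C_2s)\le2\Phi$, so $p/s\ge e^{-3C_2\Phi}$ for large $M$. If $n\ge e^{12C_2\Phi}$, then $n\ge Cs$ and $pn/s\ge n^{3/4}$. The proposition follows with $C_1=12C_2$.\qed

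\head{Bad vertices.}
Directly from the definition of a split vertex we have the following.
\begin{itemize}
\item[$(*)$] If a geodesic uses an edge at $z$ with time at least $K_0m$, and both its endpoints are outside $\Lambda_z(2m)$, then $z$ is $m$-split.
\end{itemize}
Let $M\ge K_0$, $c_0=1/(2K_0)$, $\Phi=\Phi_{c_0}(M)$ and $m_*=\lceil\Phi\rceil$. Call $z$ \emph{bad} if some edge $e$ at $z$ has $\tau(e)>M$ and $z$ is $m$-split for $m=\min(m_*,\lfloor\tau(e)/K_0\rfloor)$. This event depends only on the times in $\Lambda_z(2m_*)$.

For $m\ge\lfloor M/K_0\rfloor$ put $q_m=P(M<\tau\le K_0(m+1))$. Taking $s=K_0(m+1)$ in \eqref{rates} shows that $q_me^{-I(m)}\le e^{-\Phi}$. Also
\[
\min(q_m,e^{-I(m)/4})\le q_m^{1/8}e^{-7I(m)/32}\le e^{-\Phi/8}e^{-3m/32}.
\]
So Proposition \ref{upper} gives
\begin{equation}\label{bad}
P(z\text{ is bad})\le Ce^{-m_*/4}+C\sum_m\min(q_m,e^{-I(m)/4})\le Ce^{-\Phi/8}=:q .
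\end{equation}

\head{Proof of Theorem \ref{geo}.}
For the upper bound, take $L=\lfloor q^{-1/d}\rfloor$. Given a path from $\zero$ with $k$ edges, record the $L$-cubes containing its vertices number $0,L,2L,\dots$. This list has $u=\lfloor k/L\rfloor+1$ entries, and there are at most $3^{du}$ possible lists. Each list determines a set of at most $3^duL^d$ vertices that contains the path.

Split this set into its $(4m_*+1)^d$ residue classes modulo $4m_*+1$. Within a class, vertices are bad independently. So by \eqref{bad} the number $X$ of bad vertices in a class satisfies $Ee^X\le\exp(2\cdot3^du)$. By Markov's inequality and a union bound, outside an event of probability $Cm_*^de^{-n/L}$, every path from $\zero$ with $k\ge n\ge L$ edges contains at most $Cm_*^dk/L$ bad vertices.

By $(*)$, an edge of a geodesic with time larger than $M$ starts at a bad vertex, or within $\ell_\infty$-distance $2m_*$ of an endpoint of the geodesic. The proportion of such edges is thus at most $Cm_*^d/L$. For large $M$ this is less than $e^{-\Phi/(9d)}$.

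For the lower bound, take $L=\lceil\exp(C_1\Phi_{C_1}(M))\rceil$. Color an $L$-cube white if it contains a vertex $v$ such that the translate of $G(L,M)$ by $v$ occurs. By Proposition \ref{lower} this has probability at most $L^de^{-\sqrt L}$, so Lemma \ref{peierls} applies for large $M$. Outside an event of probability $e^{-n/L^d}$, every geodesic $\pi$ from $\zero$ with $|\pi|\ge n$ visits at least $|\pi|/(2L^d)$ black cubes.

Choose a vertex $v$ of $\pi$ in each of them. For all but $4^d$ of these cubes, $\pi$ goes on from $v$ to $\partial\Lambda_v(L)$. It then uses an edge of $\Lambda_v(L)$ with time larger than $M$. Each edge is counted in this way at most $4^d$ times. For large $M$ and $n$ the proportion is therefore at least $L^{-d-1}$.\qed

\head{Proof of Theorem \ref{game}.}
Put $x_\sigma=\zero$ and $x_\lambda=-x$, so that $\|x\|=n$. Let $v^*$ be the vertex nearest to $v$ in the infinite percolation cluster of edges that are not slow, with ties broken in a translation invariant way. Let $t^*(u,v)=t(u^*,v^*)$. By \cite[Theorem 1]{CT}, $t^*$ is integrable and there is a seminorm $\mu$ such that $t^*(\zero,kv)/k\to\mu(v)$ in $L^1$ for every $v\in\Z^d$. Since $Et^*(u,v)\le C\|u-v\|$, approximation by finitely many directions gives
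\begin{equation}\label{shape}
E\,|t^*(\zero,x)-\mu(x)|=o(\|x\|).
\end{equation}
The law of $t(v,v^*)$ does not depend on $v$. So \eqref{bk} implies $\mu(x)\ge\delta\|x\|$.

\emph{Upper bound in (i).} By \eqref{shape} there is $C$ such that $t(x_\lambda,\zero)\le M:=Cn$ with probability tending to one. On this event a safe path $\pi$ satisfies $t_\pi(\zero,y_{i+1})<M+t(\zero,y_i)$. So all its edges have time less than $M$, and $t_\pi(\zero,y_i)<t(\zero,y_i)+M$ for all but possibly its last vertex. Take $L=\lceil\exp(C_1\Phi_{C_1}(M))\rceil$. If $R>dL$, some safe path leaves $\Lambda(L)$, and then $G(L,M)$ occurs. Proposition \ref{lower} gives the bound.

\emph{A lasting lead.} We use the averaging argument of \cite{GM,H}. Let $a_k=Et^*(\zero,kx)$. Since $a_k/k\to\mu(x)$, there are arbitrarily large $k$ with $a_{k+1}-a_k\ge\mu(x)-1$. For such $k$, the variable $\Delta=t^*(-x,kx)-t^*(\zero,kx)$ satisfies
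\[
\Delta\le t^*(-x,\zero),\qquad E[t^*(-x,\zero)-\Delta]\le a_1-\mu(x)+1=o(n).
\]
Put $y=(kx)^*$, and from now on let $M=\delta n/2$. By Markov's inequality and \eqref{shape}, we have $t(x_\lambda,y)-t(\zero,y)>M$ with probability $1-o(1)$, uniformly in these $k$.

Let $\gamma$ be a geodesic from $\zero$ to $y$. It exists a.s.\ because $F(0)<p_c$, see \cite{K}. By the triangle inequality, $t(x_\lambda,v)-t(\zero,v)>M$ for all $v\in\gamma$. So $\gamma$ is safe as long as its edges have time at most $M$. If the support is bounded and $n$ is large, all of $\gamma$ is safe. Letting $k\to\infty$ proves (ii).

\emph{Lower bound in (i).} Let $\Phi=\Phi_{c_0}(M)$ and $L=\lceil e^{\Phi/(16d)}\rceil$. By \eqref{bad}, with probability tending to one $\Lambda(L)$ has no bad vertex. Choose $k$ so large that also $y\notin\Lambda(3L)$ with probability tending to one. On these events, suppose that $\gamma$ uses an edge $e$ at $z\in\Lambda(L)$ with $\tau(e)>M$. If $\|z\|_\infty\ge3$, put $m_z=\lfloor(\|z\|_\infty-1)/2\rfloor$. As $z$ is not bad, $(*)$ implies $m_z<\lfloor\tau(e)/K_0\rfloor$. A second use of $(*)$ shows that $z$ is $m_z$-split. By Proposition \ref{upper}, the probability that such an edge exists is at most
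\[
CP(\tau>M)+\sum_{\|z\|_\infty\ge3}\min\big(2d\,P(\tau>M),\,Ce^{-m_z/4}\big).
\]
This tends to zero by dominated convergence. Hence $R\ge L$ with probability tending to one.\qed

\head{Proof of Corollary \ref{explicit}.}
(a) Doubling the $t_j$ gives $J(\rho,2M)\le CJ(\rho,M)$. As $J$ is nonincreasing in $\rho$, we get $I(2M)\le CI(M)$ for $M\ge1$. So $\Phi_K\asymp\Phi_1$ for each fixed $K$.

(b) We always have $\Phi_K(M)\ge I(KM)$. The hypothesis gives
\[
P(M<\tau\le AM)\ge\tfrac12P(\tau\ge AM)\ge e^{-\varphi(AM)}\ge e^{-I(AM)},
\]
because $J(1,\cdot)=\varphi$. So $\Phi_K(M)\le2I(AKM)$ for $K\ge1$. Let $k$ be a positive integer. The first $\lceil\rho/k\rceil$ terms of a nonincreasing sequence of length at most $\rho$ carry at least a fraction $1/k$ of its sum. Therefore $J(\rho,kM)\ge J(\lceil\rho/k\rceil,M)$, and $I(kM)\ge kI(M)$. This lets us move the constant factors inside the argument of $I$.

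(c) The hypothesis of (b) holds in both cases for large $A$. Let $\rho\le M$. For power tails, $J(\rho,M)\le\varphi(M)\le C\log M$. A sequence with $k$ terms costs at least $\max(k,\varphi(M/k))\ge c\log M$. So $I(M)\asymp M\log M$.

In the second case $ct^\beta\le\varphi(t)\le C(1+t^\beta)$. Consider the minimum of $\sum_{j\le\rho}j^{d-2}t_j^\beta$ subject to $\sum_jt_j=M$. It equals $M^\beta$ if $\beta\le1$. If $\beta>1$, H\"older's inequality shows that it equals $M^\beta\big(\sum_{j\le\rho}j^{-(d-2)/(\beta-1)}\big)^{1-\beta}$, and it is attained at a nonincreasing sequence. This gives the lower bounds in
\[
J(\rho,M)\asymp\begin{cases}M^\beta,&\beta<d-1,\\ M^\beta(\log(\rho+1))^{2-d},&\beta=d-1,\\ M^\beta\rho^{d-1-\beta},&\beta>d-1.\end{cases}
\]
For the upper bounds use $k=1$, $k=\lceil\sqrt\rho\,\rceil$ and $k=\rho$ terms respectively, with $k=1$ when $\beta\le1$. The additional cost $Ck^{d-1}$ does not change the order. It remains to sum over $\rho\le M$.\qed

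\begin{remark}
The number of edges of the longest geodesic from $\zero$ to $x$ has second moment $O(\|x\|^2)$, by \cite[Section 2]{DHJLS}. So, after a change of constants, the bounds in \eqref{eqgeo} also hold for the quantities studied there: the expected minimal and maximal numbers of edges with $\tau(e)>M$ on a geodesic from $\zero$ to $x$, divided by $\|x\|$, as $\|x\|\to\infty$.
\end{remark}

\head{Open problems.}
For $F$ with unbounded support, we expect that escape is impossible if and only if $F$ is useful. By \cite{AV} and Theorem \ref{nonuseful} this is true except possibly in two cases, which we have not settled: $F(0)=p_c$ with $d\ge3$, and $F(r)=\vec p_c$ with $r>0$. Theorem \ref{geo} does not identify the constants in the exponents, nor does it show that the proportion converges; see \cite{B} for partial results on convergence. The version of the game with Poisson clocks, proposed in \cite{AV}, is not addressed here.

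\end{document}
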